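\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\En{\mathcal E}
\newcommand\Dv{\mathcal D}
\newcommand\vv[1]{\mathrm{v}_{#1}}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\mis{\mathop{\rm meas}}
\renewcommand\Re{\mathop{\rm Re}}
\renewcommand\Im{\mathop{\rm Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Relaxation to NLS ground states on metric graphs\\with localized nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

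\begin{abstract}
We prove soliton resolution at small mass for the focusing subcritical NLS equation on metric graphs with a localized power nonlinearity. For $2<p<4$, every solution of small mass splits into at most one ground state, a free wave and a remainder whose kinetic energy and supremum tend to zero. For $4\le p<6$ the ground state is absent. No assumption is made on the linearized operator, and no Fermi golden rule is needed. The result holds at all energies on every tree with at most one pendant, and at bounded energy on a class of graphs with cycles for almost all edge lengths. On every graph which is not such a tree, it fails for a dense set of lengths.
\end{abstract}

\smallskip
\noindent{\small Keywords: metric graphs, nonlinear Schr\"odinger equation, localized nonlinearity, soliton resolution, asymptotic stability.}

\section{Introduction}

This paper is about the long time behavior of the solutions of
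\begin{equation}\label{nls}
 i\partial_tu+u''+\one_\K|u|^{p-2}u=0,\qquad 2<p<6,
\end{equation}
with Kirchhoff conditions, on a metric graph $\G$ formed by a compact core $\K$ and finitely many half-lines. The flow preserves the mass $\|u\|_2^2$ and the energy
\[
 E(u)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\K|u|^p\,dx .
\]
Tentarelli \cite{T} discovered a transition at $p=4$. For $p<4$ the energy has a minimizer, or \emph{ground state}, at every mass, while for $p\ge4$ it has none when the mass (or the core) is small. One expects ground states to be what is left on the core after the excess energy has escaped along the half-lines. We prove this for all solutions of small mass.

\medskip
The results, stated precisely in Section \ref{sec:results}, can be summarized as follows. For $p\in(2,4)$, Theorem \ref{th:main} gives
\[
 u(t)=e^{i\theta(t)}\phi+\text{free wave}+r(t),\qquad \|r'(t)\|_2+\|r(t)\|_\infty\to0,
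\]
where $\phi$ is zero or a ground state, and is a ground state whenever $E(u)<0$. The initial datum is in $H^1$, and need not be localized or resemble a ground state. For $p\in[4,6)$ the same holds with $\phi=0$ (Theorem \ref{th:four}). Thus the variational transition is also a dynamical one. In particular, small ground states are asymptotically stable (Corollary \ref{cor:stab}). The only hypothesis on $\G$ is a linear resolvent bound, which we verify for two classes of graphs. Together with Proposition \ref{pr:fail}, this identifies the topologies on which small solutions relax for \emph{every} choice of the lengths: they are the trees with at most one pendant. To our knowledge, Theorem \ref{th:main} is new even when $\G=\R$ and $\K$ is an interval.

\medskip
Equation \eqref{nls} was proposed in \cite{GSD} as a model of scattering by a nonlinear network. Its stationary solutions have been widely studied, see \cite{T,ST1,ST2,DT,BCJS}. The stability results for ground states on graphs that we know of concern orbital stability, e.g. \cite{CFN,CN}. Linear dispersion on trees was proved in \cite{BI}. Trees with at most one pendant were singled out in \cite{ST2} for the lack of bound states, and in \cite{CT} for the lack of narrow resonances.

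On the line, Soffer and Stewart \cite{SS} showed that a bounded solution with a localized interaction is a free wave plus a term with localized kinetic energy, up to an error that vanishes in $\dot H^1$. Identifying that term as a standing wave is the content of the soliton resolution and global attractor conjectures (see \cite{K}). The classical small data theory \cite{SW,CM1} does so for states that bifurcate from a linear eigenvalue. Here there is no such eigenvalue, and for $p<4$ the problem is not perturbative. Indeed, after scaling, small solutions of \eqref{nls} correspond to solutions of \emph{arbitrary size} of an equation with a point nonlinearity (for this limit see \cite{CFNT}). Asymptotic stability for point nonlinearities was proved in \cite{BKKS,KKS}, for weighted data near a standing wave and under spectral assumptions. When there is an internal mode, these include a Fermi golden rule. This condition is usually assumed \cite{CM2}, and has been verified in special cases such as \cite{M}.

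\medskip
We follow the scheme of reducing the asymptotics to a Liouville theorem \cite{MM}, with the spectral notion of a nonradiating solution used by Komech and Komech \cite{KK}. The main difficulty is that a Liouville theorem for the point limit only says that small nonradiating solutions of \eqref{nls} are \emph{close} to standing waves. It does not exclude breathers of tiny amplitude. The new idea is to use it at \emph{complex times}, where any such oscillation would be amplified exponentially. We show that the solution stays close to a standing wave on every horizontal line, so that it extends to an entire function of time, and we deduce that it is exactly a standing wave. The linearized operator enters only at frequency zero. The local step of this continuation adapts the frequency splitting of Hale and Raugel \cite{HR} (see also \cite{LL}). The localization of the kinetic energy uses incoming and outgoing waves as in \cite{Tao,SS}.

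\medskip
Section \ref{sec:setting} fixes the notation and Section \ref{sec:results} contains the statements. Section \ref{sec:aux} develops the linear estimates and the limit problem. The main results are proved in Section \ref{sec:proofs}.

\section{Setting and notation}\label{sec:setting}

The graph $\G$ is connected and has finitely many edges. Its bounded edges form the core $\K$, with $L=\mis(\K)>0$. Its $N\ge1$ half-lines are copies of $[0,\infty)$ starting at vertices $\vv1,\dots,\vv N$ of $\K$, not necessarily distinct. We call $\G$ an \emph{open tree} if it is a tree with at most one pendant, that is, at most one vertex of degree one (vertices at infinity are not counted).

Functions are complex valued, a prime denotes $\partial_x$, and $f_i$ is the restriction of $f$ to the $i$-th half-line. The operator $H=-\partial_x^2$ with Kirchhoff conditions has form domain $H^1(\G)$. The inequality $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$ shows that mass and energy control the $H^1$ norm, and that
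\begin{equation}\label{small}
 \|f\|_2\le1,\quad E(f)\le E_0\quad\Longrightarrow\quad\|f\|_\infty\le C(E_0)\|f\|_2^{1/2}.
\end{equation}
By the energy method \cite[Chapter 3]{C}, each datum in $H^1(\G)$ gives a solution $u\in C(\R;H^1(\G))$ of \eqref{nls}, unique in $L^\infty_{\rm loc}(\R;H^1(\G))$, with constant mass and energy. This is what we mean by a \emph{solution}.

Let $I(\mu)$ be the infimum of $E$ at mass $\mu$. For $p\in(2,4)$ and $\mu>0$ it is negative and attained \cite[Theorems 3.1 and 3.3]{T}. Up to a phase, each minimizer is positive and solves
\begin{equation}\label{stat}
 H\phi+\lambda\phi=\one_\K|\phi|^{p-2}\phi ,
\end{equation}
necessarily with $\lambda>0$. We call the positive minimizers \emph{ground states}. Writing competitors as $\sqrt\mu f$ with $\|f\|_2=1$, we see that $I$ is concave. As $I(0^+)=0$, it is a decreasing bijection of $(0,\infty)$ onto $(-\infty,0)$.

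For $k\in\C$ define $Q_k:H^1(\K)\to H^1(\K)^*$ by
\[
 \langle Q_kf,g\rangle=\int_\K(f'g'+k^2fg)\,dx+k\sum_{i=1}^Nf(\vv i)g(\vv i),
\]
and let $G(k;x,y)=(Q_k^{-1}\delta_y)(x)$. This is meromorphic in $k$ by the analytic Fredholm theorem. For $x$ on the $i$-th half-line put $G(k;x,y)=e^{-kx}G(k;\vv i,y)$. When $\Re k>0$, $G$ is the kernel of $(H+k^2)^{-1}$ for $y\in\K$.

\begin{definition}
The graph $\G$ is \emph{weakly trapping} if $H$ has no eigenvalues and, for some $\vartheta\in[0,1)$,
\[
 \sup_{x,y\in\K}|G(i\xi;x,y)|\le C|\xi|^{\vartheta-1}\qquad(\xi\in\R,\ |\xi|\ge1).
\]
In this case we set $\delta=(1-\vartheta)/2$.
\end{definition}

We write $D=-i\partial_t$, so that \eqref{nls} reads $Du+Hu=\one_\K|u|^{p-2}u$. The \emph{spectrum} of a bounded function of $t$ is the support of its Fourier transform. The spectrum of $e^{i\lambda t}$ is $\{\lambda\}$.

\begin{definition}
A bounded continuous function $u$ on $\R\times\G$ is \emph{nonradiating} if $u(\cdot,x)$ has spectrum in $[0,\infty)$ for every point $x$ of every half-line.
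\end{definition}

Finally, we use the uniformly local norms
\[
 \|f\|_{\rm ul}=\sup_{\tau\in\R}\|f\|_{L^2(\tau,\tau+1)},\qquad \|u\|_Y=\sup_{x\in\K}\|u(\cdot,x)\|_{\rm ul}.
\]

\section{Main results}\label{sec:results}

The graphs to which our theorems apply include the following.

\begin{proposition}\label{pr:classes}
(a) Every open tree is weakly trapping.

(b) If every vertex of $\K$ carries a half-line and every cycle has at least four edges, then $\G$ is weakly trapping for Lebesgue almost all edge lengths.
\end{proposition}

The first theorem holds at every mass.

\begin{theorem}\label{th:general}
Let $\G$ be weakly trapping, let $p\in(2,6)$ and let $u$ be a solution. There is $u_+\in H^1(\G)$ with the following property. Every sequence $t_n\to+\infty$ has a subsequence along which $u(t_n+\cdot)$ converges locally uniformly to a nonradiating solution $U$, with
\[
 \|U\|_2\le\|u\|_2,\qquad E(U)=E(u)-\tfrac12\|u_+'\|_2^2,
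\]
\[
 \big\|\big(u(t_n)-e^{-it_nH}u_+-U(0)\big)'\big\|_2\to0 .
\]
\end{theorem}

The next two theorems identify the limit when the mass is small.

\begin{theorem}\label{th:main}
Let $\G$ be weakly trapping, $p\in(2,4)$ and $E_0\ge0$. There is $\mu_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] For each $\mu\in(0,\mu_0]$ there is exactly one ground state $\phi_\mu$ of mass $\mu$.
\item[(ii)] For every solution with $\|u\|_2^2\le\mu_0$ and $E(u)\le E_0$ there are $\mu_+\in[0,\|u\|_2^2]$, $u_+\in H^1(\G)$ and a real $C^1$ function $\theta$ such that, with $\phi_0:=0$,
\begin{equation}\label{resol}
\begin{gathered}
 u(t)=e^{i\theta(t)}\phi_{\mu_+}+e^{-itH}u_++r(t),\\
 \lim_{t\to+\infty}\big(\|r'(t)\|_2+\|r(t)\|_s\big)=0\quad\text{for all }s\in(2,\infty].
\end{gathered}
\end{equation}
Moreover $E(u)=I(\mu_+)+\frac12\|u_+'\|_2^2$, so that $\mu_+>0$ whenever $E(u)<0$. If $\mu_+>0$, then $\dot\theta(t)$ tends to the multiplier $\lambda$ of $\phi_{\mu_+}$.
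\end{itemize}
If $\G$ is an open tree, then $\mu_0$ does not depend on $E_0$.
\end{theorem}

\begin{theorem}\label{th:four}
Let $\G$ be weakly trapping, $p\in[4,6)$ and $E_0\ge0$. There is $\mu_0>0$ such that every solution with $\|u\|_2^2\le\mu_0$ and $E(u)\le E_0$ satisfies \eqref{resol} with $\mu_+=0$. If $\G$ is an open tree, then $\mu_0$ does not depend on $E_0$ and $r(t)\to0$ in $H^1(\G)$.
\end{theorem}

\begin{corollary}\label{cor:stab}
In the setting of Theorem \ref{th:main}, let $0<\mu<\mu_0$ and $\eta>0$. If $u(0)$ is close enough to $\phi_\mu$ in $H^1(\G)$, then $\inf_\theta\|u(t)-e^{i\theta}\phi_\mu\|_{H^1}<\eta$ for all $t$, and \eqref{resol} holds with $|\mu_+-\mu|<\eta$.
\end{corollary}

On a weakly trapping graph free waves leave the core, so \eqref{resol} implies $u(t)-e^{i\theta(t)}\phi_{\mu_+}\to0$ in $H^1(\K)$. Only on open trees does this happen regardless of the metric.

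\begin{proposition}\label{pr:fail}
Let $p\in(2,6)$ and suppose that $\G$ is not an open tree. For a dense set of edge lengths there are solutions, arbitrarily small in $H^1(\G)$, that stay at a positive distance in $H^1(\K)$ from the set of all $\phi\in H^1(\G)$ solving \eqref{stat} for some $\lambda\in\R$.
\end{proposition}

\begin{remark}
By the scaling in \cite[Remark 2.1]{T}, the smallness can be moved from the mass to the core. Given an open tree and \emph{any} $\mu>0$, all solutions of mass $\mu$ satisfy \eqref{resol} on the homothetic copies of the tree with $\mis(\K)<c\,\mu^{\frac{2-p}{6-p}}$. Here $c>0$ depends only on $p$ and on the shape of the tree.
\end{remark}

\begin{remark}
We do not classify nonradiating solutions of large mass. Also, apart from the last statement of Theorem \ref{th:four}, we do not prove that $\|r(t)\|_2\to0$. As in \cite{SS}, some mass might spread slowly without carrying any energy.
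\end{remark}

\section{Preliminary and auxiliary results}\label{sec:aux}

In this section $\G$ is weakly trapping. For $\kappa\in(0,1]$, let $\G_\kappa$ be the graph $\G$ with all lengths multiplied by $\kappa$. Its core $\K_\kappa$ has measure $\eps=\kappa L$, and its Green function is
$G_\kappa(k;x,y)=\kappa G(\kappa k;x/\kappa,y/\kappa)$. \emph{All constants are independent of $\kappa$.} For instance, if $f$ satisfies the Kirchhoff conditions on $\G_\kappa$, then
\begin{equation}\label{core}
 \|f'\|_{L^\infty(\K_\kappa)}\le C\Big(\|f''\|_{L^1(\K_\kappa)}+\sum_i|f_i'(0)|\Big),
\end{equation}
because this elementary estimate for the Neumann problem on $\K$ is scale invariant.

Fix a real even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $k(\omega)=\sqrt{\omega-i0}$, and for $\Lambda\ge1$ put
\[
 (T_\Lambda F)(\cdot,x)=\int_{\K_\kappa}\big(1-\chi(D/\Lambda)\big)G_\kappa(k(D);x,y)F(\cdot,y)\,dy .
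\]

\begin{proposition}\label{pr:mult}
For $x$ within a fixed distance of $\K_\kappa$,
\[
 \|(T_\Lambda F)(\cdot,x)\|_{\rm ul}\le C\Lambda^{-\delta}\sup_\tau\int_{\K_\kappa}\|F(\cdot,y)\|_{L^2(\tau,\tau+1)}\,dy ,
\]
and the convolution kernel of $T_\Lambda$ is bounded by $C\Lambda^{-\delta}t^{-2}$ for $|t|\ge1$.
\end{proposition}

\begin{proof}
If $Q_{i\xi}f=0$ with $\xi\in\R\setminus\{0\}$, the imaginary part of $\langle Q_{i\xi}f,\bar f\rangle$ gives $f(\vv i)=0$ for all $i$. Extended by zero, $f$ would be an eigenfunction of $H$, so $f=0$. The kernel of $Q_0$ consists of the constants, and $\partial_k\langle Q_k1,1\rangle|_{k=0}=N\neq0$. Hence the only pole of $G$ in $\Re k\ge0$ is a simple pole at $0$.

For real $k\ge1$ we have $|G|\le C/k$, since $k\|f\|_\infty^2\le\|f'\|_2^2+k^2\|f\|_2^2$. By induction, the identity
\[
 \partial_kG(k;x,y)=-2k\int_\K G(k;x,z)G(k;z,y)\,dz-\sum_iG(k;x,\vv i)G(k;\vv i,y)
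\]
gives $|\partial_k^jG|\le C_j|k|^{(j+1)\vartheta-1}$ for $x,y\in\K$ and $k\in i\R\cup\R^+$, $|k|\ge1$. For $|k|\le1$ the bound is $C_j|k|^{-j-1}$. Consequently the first bound holds for $G_\kappa$ when $|k|\ge1$, uniformly in $\kappa$. It is not affected by a factor $e^{-kx}$ with $x$ bounded.

Thus the symbol of $T_\Lambda$ is supported in $|\omega|\ge\Lambda$, and its $j$-th derivative is $O(|\omega|^{-(j+1)\delta})$. Taking $j$ large gives the bound on the kernel. To estimate $T_\Lambda F$ on $(\tau,\tau+1)$, apply Plancherel's theorem to the part of $F$ supported in $(\tau-1,\tau+2)$ and the kernel bound to the rest.
\end{proof}

Let $P_x(t)=x^{-2}P_1(t/x^2)$ be the probability density with Fourier transform $e^{-x|\omega|^{1/2}}$. Since $|P_1(t)|+|t\partial_tP_1(t)|\le C(1+|t|)^{-3/2}$ and $\int\partial_xP_x\,dt=0$,
\begin{equation}\label{Pest}
 |\partial_xP_x*a|\le Cx^{-1}\|a\|_\infty,\qquad|\partial_xP_x*a|\le Cx^{-1/4}\|a\|_{C^{3/8}} .
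\end{equation}
The operator $|D|^{1/2}$ maps test functions into $L^1$, so it acts on bounded functions by duality. Equations for bounded functions on $\R\times\G_\kappa$ are meant weakly, with compactly supported test functions satisfying the Kirchhoff conditions.

\begin{proposition}\label{pr:lin}
Let $u$ be nonradiating on $\G_\kappa$, with $Du+Hu=\one_{\K_\kappa}F$ and $F$ bounded. Then, with $a_i=u(\cdot,\vv i)$,
\begin{gather}
 u_i(\cdot,x)=P_x*a_i,\qquad u_i'(\cdot,0)=-|D|^{1/2}a_i,\label{half}\\
 u=\chi(D/\Lambda)u+T_\Lambda F\qquad\text{on }\R\times\K_\kappa.\label{split}
\end{gather}
\end{proposition}

\begin{proof}
On bounded functions with spectrum in $[0,\infty)$ one has $|D|=D$ (approximate $a$ by $a/(1-i\eta t)\in L^2$, $\eta\downarrow0$). Hence $u_i-P_x*a_i$ is a bounded solution of the free equation that vanishes at $x=0$. The space-time Fourier transform of its odd extension is supported in $\{\omega=-\xi^2\}\cap\{\omega\ge0\}=\{0\}$. The extension is therefore a bounded odd polynomial, that is, zero. This proves \eqref{half}.

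If $\psi\in C_c^\infty(\R\setminus\{0\})$, then $\psi(D)|D|^{1/2}a_i=\psi(D)k(D)a_i$. The equation on the core becomes $Q_{k(D)}\psi(D)u=\psi(D)F$, with $Q$ the form on $\K_\kappa$. Inverting $Q_{k(D)}$ and summing over a dyadic decomposition of $1-\chi(\cdot/\Lambda)$ gives \eqref{split}.
\end{proof}

From now on $\sigma=(p-2)/2\in(0,2)$, and powers are principal. The next result concerns the limit $\kappa\to0$. Since it will be used at complex times, the function and its conjugate are treated as independent unknowns.

\begin{proposition}\label{pr:liou}
Let $a$ and $\bar b$ be bounded continuous functions on $\R$ with spectrum in $[0,\infty)$, such that $\Re(ab)\ge0$ and $ab\not\equiv0$. Suppose that
\[
 |D|^{1/2}a=ha,\qquad|D|^{1/2}b=hb,\qquad h=(ab)^\sigma .
\]
Then $h$ is a positive constant, $a(t)=a(0)e^{ih^2t}$ and $b(t)=b(0)e^{-ih^2t}$.
\end{proposition}

\begin{proof}
We use standard facts on Hardy spaces \cite[Chapter II]{Ga}. The functions $a$ and $f:=ha$ are nonzero and have spectrum in $[0,\infty)$. They extend to bounded holomorphic functions on the upper half-plane $\C^+$, continuous up to $\R$. The formula $|\omega|^{1/2}=\pi^{-1/2}\int_0^\infty|\omega|e^{-s|\omega|}s^{-1/2}ds$ gives, for $z\in\C^+$,
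\begin{equation}\label{abel}
 f(z)=\int_0^\infty Da(z+is)\frac{ds}{\sqrt{\pi s}},\qquad Da(z)=\int_0^\infty Df(z+is)\frac{ds}{\sqrt{\pi s}} .
\end{equation}
Here $|Da|+|Df|\le C/\Im z$, which also justifies the changes of contour below. Likewise $b$ and $hb$ extend to $\C^-$ and satisfy the reflected formulas. We extend $h$ meromorphically, as $f/a$ in $\C^+$ and as $(hb)/b$ in $\C^-$.

\medskip
\noindent\emph{Part (i): $h$ has no poles in $\C^+$.}
Suppose that $z_0\in\C^+$ is a pole of order $j\ge1$, and let $m$ be the order of vanishing of $a$ there. Choose $t_0\in\R$ with $ab(t_0)\ne0$ such that the segment $[t_0,z_0)$ avoids the countably many zeros of $af$ in $\C^+$. By Morera's theorem $h$ is holomorphic near $t_0$, and a branch of $h^{1/\sigma}/a$ continues $b$ analytically along the segment. With $\tau=|z-z_0|$ and $\alpha=-j/\sigma-m<0$, near $z_0$ we have on the segment
\[
 |Db(z)|\le C\tau^{\alpha-1},\qquad|hb(z)|\ge c\,\tau^{\alpha-j}.
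\]
Prolong the segment slightly to a point $z_1\in\C^-$. The reflected form of the first formula in \eqref{abel} gives, with a nonzero constant $c_0$,
\[
 hb(z)=c_0\Big(\int_{z_1-i\infty}^{z_1}+\int_{z_1}^z\Big)Db(\zeta)(z-\zeta)^{-1/2}d\zeta
\]
for $z\in(z_1,t_0)$, and hence, by analyticity, for $z\in(z_1,z_0)$. The first integral stays bounded as $z\to z_0$. The second is at most $C\int_\tau^\infty s^{\alpha-1}(s-\tau)^{-1/2}ds=C'\tau^{\alpha-1/2}$ in modulus. This contradicts $j\ge1$.

\medskip
\noindent\emph{Part (ii): real zeros of $a$ have finite order.}
This is a unique continuation property of the type studied in \cite{Ru}, and we prove it directly. Assume $a(0)=0$. Rotate the path in the second formula of \eqref{abel} onto the ray through $z=ye^{i\varphi}$, and integrate along that ray from $0$ to $z$. We get
\[
 a(z)=\frac{e^{i\varphi/2-i\pi/4}}{\sqrt\pi}\int_0^\infty f(se^{i\varphi})\big[\one_{s>y}(s-y)^{-1/2}-s^{-1/2}\big]ds .
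\]
Let $M_\gamma=\sup_{\C^+}|z|^{-\gamma}|a(z)|$. Take a noninteger $\beta\ge1/2$ with $M_{\beta-1/2}<\infty$. Since $|f|\le\|h\|_\infty|a|$ on $\R$, the Poisson inequality for $\log|f|$ gives
\[
 |f(z)|\le\|h\|_\infty M_{\beta-1/2}|z|^{\beta-1/2}\qquad\text{in }\C^+,
\]
where $\|h\|_\infty$ is the supremum over $\R$. Expand $(s-y)^{-1/2}=\sum_{j\ge0}c_jy^js^{-j-1/2}$, where $0<c_j\le C(1+j)^{-1/2}$. In the terms with $1\le j<\beta$ write $\int_y^\infty=\int_0^\infty-\int_0^y$. By Cauchy's theorem, the integrals over $(0,\infty)$ produce a polynomial $\Pi_\beta(z)$ of degree less than $\beta$, independent of $\varphi$. The remaining terms give
\[
 |a(z)-\Pi_\beta(z)|\le\epsilon_\beta\|h\|_\infty M_{\beta-1/2}|z|^\beta,\qquad\epsilon_\beta=\sum_{j\ge0}\frac{c_j}{|j-\beta|}.
\]
The choice $\beta=\frac12$ shows that $M_{1/4}<\infty$. Now let $\beta=\frac34,\frac54,\frac74,\dots$, along which $\epsilon_\beta\to0$. If every $\Pi_\beta$ vanished, then $M_\beta\le\epsilon_\beta\|h\|_\infty M_{\beta-1/2}$, so $|a(z)|\le M_\beta|z|^\beta\to0$ for all $z$. Hence some $\Pi_\beta$ is nonzero, and $a(z)=cz^j(1+o(1))$ as $z\to0$ in $\overline{\C^+}$, with $c\ne0$.

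\medskip
\noindent\emph{Part (iii): conclusion.}
The singular measure of $a$ on $\R$ is carried by its real zeros. By Part (ii) these are isolated and carry no atoms. The inner factor of $a$ is thus $e^{i\gamma z}$, $\gamma\ge0$, times a Blaschke product. The Blaschke product divides $f$ by Part (i). So does $e^{i\gamma z}$, since Cauchy's estimate and \eqref{abel} give $|f(iy)|\le Ce^{-\gamma y}$. Therefore $h=f/a$ is in the Smirnov class and, being bounded on $\R$, it is bounded in $\C^+$.

The same argument for $(\bar b,\bar a)$ shows that $h$ is bounded in $\C^-$. Hence $h$ is constant. Now \eqref{abel} gives $Da=h^2a$, so $a=a(0)e^{ih^2t}$ with $h^2>0$, and the equation gives $h>0$. The formula for $b$ follows in the same way.
\end{proof}

Let $\Sigma=\{(u,v)\in\C^2:\ |u|\le2,\ |v|\le2,\ |uv-1|\le\frac12\}$.

\begin{definition}
A \emph{pair} on $\G_\kappa$ is a couple $(u,v)$, with $u$ and $\bar v$ nonradiating, such that:
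\begin{enumerate}
\item on $\R\times\K_\kappa$, either $v\equiv\bar u$ and $|u|\le2$, or $(u,v)$ takes values in $\Sigma$;
\item $Du+Hu=\frac N\eps\one_{\K_\kappa}(uv)^\sigma u$ and $-Dv+Hv=\frac N\eps\one_{\K_\kappa}(uv)^\sigma v$;
\item the following quantity is independent of $t$:
\[
 \En(u,v)=\int_{\G_\kappa}u'v'\,dx-\frac N{(1+\sigma)\eps}\int_{\K_\kappa}(uv)^{1+\sigma}dx .
\]
\end{enumerate}
\end{definition}

Write $\mathbf u=(u,v)$ and $\mathbf f(\mathbf u)=(uv)^\sigma\mathbf u$. Applying \eqref{split} to $u$ and $\bar v$, and using Proposition \ref{pr:mult}, we obtain on the core
\begin{equation}\label{fixed}
 \mathbf u=\chi(D/\Lambda)\mathbf u+\mathbf T_\Lambda\mathbf f(\mathbf u),\qquad\|\mathbf T_\Lambda\|_{Y\to Y}\le C\Lambda^{-\delta},
\end{equation}
where $\mathbf T_\Lambda$ is complex linear and commutes with time translations.

\begin{proposition}\label{pr:comp}
Every pair satisfies $\|\partial_t\mathbf u\|_Y\le C$. If $(u_n,v_n)$ are pairs with $\kappa_n\to0$, then along a subsequence
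\[
 (u_n,v_n)\to(a_0e^{ih^2t},b_0e^{-ih^2t})
\]
uniformly on the cores for bounded $t$, where $h\ge0$ and $a_0b_0=h^{1/\sigma}$. On the half-lines the same holds pointwise, with an additional factor $e^{-hx}$. Moreover
\[
 \En(u_n,v_n)\to-Nc_\sigma h^{1+1/\sigma},\qquad c_\sigma:=\tfrac1{1+\sigma}-\tfrac12 .
\]
\end{proposition}

\begin{proof}
The map $\mathbf f$ is Lipschitz on each of the two allowed sets of values. By \eqref{fixed},
\[
 \|\mathbf u(\cdot+\tau)-\mathbf u\|_Y\le C\Lambda|\tau|+C\Lambda^{-\delta}\|\mathbf u(\cdot+\tau)-\mathbf u\|_Y ,
\]
and a large $\Lambda$ gives the first claim. In particular $\mathbf u(\cdot,x)$ is bounded in $C^{1/2}$, and $|D|^{1/2}\mathbf u(\cdot,\vv i)$ is bounded in the norm $\|\cdot\|_{\rm ul}$. By \eqref{core}, \eqref{half} and the equation, so is the function $t\mapsto\|\mathbf u'(t)\|_{L^\infty(\K_\kappa)}$.

Hence the oscillation of $\mathbf u_n(t)$ on the core tends to $0$ in $L^2_{\rm loc}(\R)$, and locally uniformly by equicontinuity. A subsequence converges on the cores to a couple $(a(t),b(t))$. Integrating the equation over the core gives
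\[
 \int_{\K_\kappa}Du\,dx+\sum_i|D|^{1/2}u(\cdot,\vv i)=\frac N\eps\int_{\K_\kappa}(uv)^\sigma u\,dx ,
\]
and similarly for $v$. So either $a=b=0$, or $(a,b)$ satisfies the hypotheses of Proposition \ref{pr:liou}. The convergence on the half-lines follows from \eqref{half}.

Finally, average $\En$ over $t\in(0,1)$. The core contributes $O(\eps)$ to $\int u'v'$. On the half-lines \eqref{Pest} allows dominated convergence, and each of them contributes $a_0b_0h/2$ in the limit.
\end{proof}

\begin{proposition}\label{pr:ext}
There is $\rho\in(0,\frac14]$ such that every pair with values in $\Sigma$ extends to a bounded holomorphic function of time on the strip $|\Im z|<\rho$, with values in $C_b(\G_\kappa)^2$, and
\[
 |\mathbf u(t+\tau,x)-\mathbf u(t,x)|\le\tfrac1{20}\qquad(t\in\R,\ \tau\in\C,\ |\tau|<\rho,\ x\in\K_\kappa).
\]
\end{proposition}

\begin{proof}
The map $\mathbf f$ is holomorphic near the closed $\frac1{20}$-neighborhood of $\Sigma$. Fix $\Lambda$ such that $\|\mathbf T_\Lambda\|\,|\nabla\mathbf f|\le\frac12$ on that neighborhood. The function $\mathbf u_0=\chi(D/\Lambda)\mathbf u$ is entire in time. Fix $M$, independent of the pair, such that $\|\partial_t\mathbf u\|_Y\le M$ and $|D\mathbf u_0|\le M/2$ for $|\Im z|\le1$. Let
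\[
 \mathcal B=\{\mathbf w\in C_b(\R\times\K_\kappa)^2:\ \|\partial_t\mathbf w\|_Y\le M,\ \|\mathbf w-\mathbf u\|_Y\le\eta\},
\]
with the distance of $Y$. Since $\|w\|_\infty^2\le\|w\|_Y^2+2\|w\|_Y\|\partial_tw\|_Y$, convergence in $\mathcal B$ is uniform, $\mathcal B$ is complete, and we can fix $\eta$ so that $\|\mathbf w-\mathbf u\|_\infty\le\frac1{20}$ on $\mathcal B$.

For complex $|\tau|<\rho:=\min(\frac14,\eta/M)$, the map
\[
 \mathbf w\mapsto\mathbf u_0(\cdot+\tau)+\mathbf T_\Lambda\mathbf f(\mathbf w)
\]
sends $\mathcal B$ into itself and is a $\frac12$-contraction. Its iterates starting from $\mathbf u$ are holomorphic in $\tau$, with values in $C_b$, and so is its fixed point. For real $\tau$ the fixed point is $\mathbf u(\cdot+\tau)$, by \eqref{fixed}. This extends $\mathbf u$ on the core, and \eqref{half} extends it on the half-lines.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

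The central step is the following classification.

\begin{proposition}\label{pr:rigid}
Let $\G$ be weakly trapping and $p\in(2,6)$. There is $A_0>0$ with the following property. If $U\not\equiv0$ is a nonradiating solution with $\|U\|_2\le A_0$ and $\sup_{\R\times\K}|U|\le A_0$, then $p<4$ and $E(U)<0$. Moreover, if $\phi$ is any ground state with $E(\phi)=E(U)$ and $\lambda$ is its multiplier, then $U=e^{i(\lambda t+\theta)}\phi$ for some $\theta\in\R$.
\end{proposition}

\begin{proof}
Let $U_n\not\equiv0$ be nonradiating solutions with $\|U_n\|_2\to0$ and $A_n:=\sup_{\R\times\K}|U_n|\to0$. It suffices to prove the conclusion for large $n$, for an arbitrary choice of the ground states $\phi_n$. Note that $A_n>0$ by \eqref{half}.

\medskip
\noindent\emph{Part (i): real times.}
Put $\kappa_n=A_n^{p-2}L/N$ and
\[
 u_n(t,x)=A_n^{-1}U_n(t/\kappa_n^2,x/\kappa_n).
\]
Then $(u_n,\bar u_n)$ is a pair on $\G_n:=\G_{\kappa_n}$, the supremum of $|u_n|$ on the core $\K_n$ is $1$, and
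\[
 \|u_n\|_2^2=\tfrac LNA_n^{p-4}\|U_n\|_2^2,\qquad2E(U_n)=\tfrac LNA_n^p\,\En(u_n,\bar u_n).
\]
Apply Proposition \ref{pr:comp} to translates centered at times where the supremum is almost attained. Every limit has $h=1$. If $p\ge4$, this contradicts Fatou's lemma, because $\|u_n\|_2\to0$. So $p<4$, that is, $\sigma<1$ and $c_\sigma>0$, and
\begin{equation}\label{enlim}
 \En(u_n,\bar u_n)\to-Nc_\sigma,\qquad2E(U_n)=-c_\sigma LA_n^p(1+o(1))<0 .
\end{equation}
The energy forces $h=1$ for the limits of all other translates too. Hence $|u_n|\to1$ uniformly on $\R\times\K_n$.

A ground state with energy $E(U_n)$ has mass at most $\|U_n\|_2^2$, since $I$ is decreasing. Its supremum tends to $0$ by \eqref{small}, and its standing wave is nonradiating. So \eqref{enlim} applies to it, and its supremum is $A_n(1+o(1))$. From now on $\phi_n$ and $\lambda_n$ denote this ground state and its multiplier, rescaled in the same way as $U_n$. By Proposition \ref{pr:comp}, $\phi_n\to1$ uniformly on $\K_n$ and $\lambda_n\to1$. We often omit the index $n$.

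\medskip
\noindent\emph{Part (ii): complex times.}
Write $u^*(z)=\overline{u(\bar z)}$. Call $s\ge0$ \emph{admissible} if $u$ has a bounded holomorphic extension, with values in $C_b(\G_n)$, to a strip $|\Im z|<s'$ with $s'>s$, and
\[
 \big(e^{\lambda\Im z}u(z,x),\ e^{-\lambda\Im z}u^*(z,x)\big)\in\Sigma\qquad(|\Im z|\le s,\ x\in\K_n).
\]
By Part (i) and Proposition \ref{pr:ext}, $s=0$ is admissible for large $n$.

If $s$ is admissible and $|\Im z|\le s$, then
\begin{equation}\label{shifted}
 \big(e^{\lambda\Im z}u(z+\cdot),\ e^{-\lambda\Im z}u^*(z+\cdot)\big)
\end{equation}
is a pair, with energy $\En(u,\bar u)$. Indeed, the equations and the spectral conditions, once tested, are holomorphic identities in $z$ that hold for real $z$. The same is true of the energy identity, because $z\mapsto u'(z)\in L^2(\G_n)$ is holomorphic by \eqref{core}, \eqref{Pest} and \eqref{half}.

For admissible $s$ define
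\[
 \Dv_n(s)=\sup_{|\Im z|\le s,\ x\in\K_n}\Big(|uu^*-\phi^2|+\Big|\frac{Du}u-\lambda\Big|\Big).
\]
By reflection, $\Dv_n(s)$ also bounds $|Du^*/u^*+\lambda|$. We claim that
\begin{equation}\label{eta}
 \eta_n:=\sup\{\Dv_n(s):\ s\text{ admissible}\}\to0 .
\end{equation}
To see this, apply Proposition \ref{pr:comp} to the pairs \eqref{shifted} at arbitrary points $z_n$ of admissible strips. By \eqref{enlim}, every limit is $(a_0e^{it},a_0^{-1}e^{-it})$. By Proposition \ref{pr:ext} and Vitali's theorem, the time derivatives converge as well. Thus $uu^*$ and $Du/u$ tend to $1$ at $z_n$, uniformly on $\K_n$. This proves \eqref{eta}.

\medskip
\noindent\emph{Part (iii): a doubling inequality.}
We show that there is $S>0$ such that, for all large $n$,
\begin{equation}\label{double}
 \Dv_n(s)\le\tfrac12\Dv_n(s+S)\qquad\text{whenever $s\ge0$ and $s+S$ is admissible}.
\end{equation}
Otherwise, along a subsequence, there are $s_n\ge0$ and $S_n\to\infty$ with $\Dv_n(s_n)>d_n/2$, where $d_n=\Dv_n(s_n+S_n)\in(0,\eta_n]$. Choose $|\Im z_n|\le s_n$ and $x_n\in\K_n$ at which the expression defining $\Dv_n$ exceeds $d_n/2$. With $c=u(z_n,x_n)/\phi(x_n)$, define $w^\pm$ for $|\Im z|\le S_n$ by
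\[
 c^{-1}u(z_n+z)=e^{i\lambda z}(\phi+d_nw^+),\qquad c\,u^*(z_n+z)=e^{-i\lambda z}(\phi+d_nw^-),
\]
and put $g^\pm=\pm Dw^\pm$. By admissibility, $\phi+d_nw^\pm$ are uniformly bounded on $\K_n$. Hence $|g^\pm|\le C$ on $\{|\Im z|\le S_n\}\times\K_n$. Also $w^+(0,x_n)=0$, $|w^-(0,x_n)|\le C$, and
\begin{equation}\label{norm}
 |w^-(0,x_n)|+|g^+(0,x_n)|\ge\tfrac12-o(1).
\end{equation}
With $h=[(\phi+d_nw^+)(\phi+d_nw^-)]^\sigma=\phi^{2\sigma}+O(d_n)$, the equations are
\begin{equation}\label{weq}
 g^\pm+\lambda w^\pm+Hw^\pm=\frac N\eps\one_{\K_n}\Big(hw^\pm+\phi\,\frac{h-\phi^{2\sigma}}{d_n}\Big).
\end{equation}

On the $i$-th half-line, \eqref{half} and \eqref{weq} give
\begin{align}
 g^\pm(z,x)&=\int_\R P_x(t)e^{\mp i\lambda t}g^\pm(z-t,\vv i)\,dt,\label{ghalf}\\
 w^\pm(z,x)&=w^\pm(z,\vv i)e^{-\sqrt\lambda x}-\int_0^\infty\frac{e^{-\sqrt\lambda|x-y|}-e^{-\sqrt\lambda(x+y)}}{2\sqrt\lambda}\,g^\pm(z,y)\,dy.\label{whalf}
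\end{align}
By \eqref{Pest}, $|g^\pm|+x|\partial_xg^\pm|\le C$, so $|g^\pm(z,y)-g^\pm(z,x)|\le C|x-y|/x$. Differentiate \eqref{whalf} and subtract $g^\pm(z,x)$ from $g^\pm(z,y)$ in the integral, at the cost of an exponentially small term. We find
\begin{equation}\label{wbound}
 |w^\pm|+(1+x)|\partial_xw^\pm|\le C\big(1+|w^\pm(z,\vv i)|\big).
\end{equation}
Then \eqref{core} and \eqref{weq} yield $\|\partial_xw^\pm\|_{L^\infty(\K_n)}\le C(1+\|w^\pm\|_{L^\infty(\K_n)})$. For $|z|\le1$ the values $w^\pm(z,x_n)$ are bounded, and $\eps\to0$. So $w^\pm$ and $\partial_xw^\pm$ are bounded on $\K_n$ for $|z|\le1$.

By Cauchy's estimate, $g^\pm(0,\cdot)$ has oscillation $O(\eps)$ on $\K_n$, and $|\partial_tg^\pm|\le C/S_n$ on $\R\times\K_n$. Along a subsequence there are therefore constants $\nu^\pm,\gamma\in\C$ such that, uniformly on $\K_n$,
\[
 g^\pm(t,\cdot)\to\nu^\pm\ \text{ for each }t\in\R,\qquad w^+(0,\cdot)\to0,\qquad w^-(0,\cdot)\to\gamma .
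\]
By \eqref{ghalf} and \eqref{whalf}, on every half-line $g^\pm(0,x)\to\nu^\pm e^{-x}$ and, locally in $C^1$,
\[
 w^+(0,x)\to-\tfrac12\nu^+xe^{-x},\qquad w^-(0,x)\to\big(\gamma-\tfrac12\nu^-x\big)e^{-x}.
\]
Integrate \eqref{weq} over $\K_n$ at $z=0$. The left side is $-\sum_i\partial_xw^\pm_i(0,0)+O(\eps)$, and $(h-\phi^{2\sigma})/d_n\to\sigma\gamma$. In the limit,
\begin{equation}\label{flux}
 \tfrac12\nu^+=\sigma\gamma,\qquad\gamma+\tfrac12\nu^-=\gamma+\sigma\gamma .
\end{equation}

Now we use the equality of the energies. By \eqref{wbound} and the equation of $\phi$, at $z=0$,
\[
 0=\En(\phi+d_nw^+,\phi+d_nw^-)-\En(\phi,\phi)=-d_n\lambda\int_{\G_n}\phi\,(w^++w^-)\,dx+O(d_n^2).
\]
Dividing by $d_n$ and passing to the limit gives $\frac12\gamma-\frac18(\nu^++\nu^-)=0$. With \eqref{flux}, this is $(1-\sigma)\gamma=0$. Hence $\gamma=\nu^\pm=0$, which contradicts \eqref{norm}.

\medskip
\noindent\emph{Part (iv): conclusion.}
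Let $n$ be large and $s$ admissible. By \eqref{double}, $\int_0^s\Dv_n\le2S\eta_n$. Since
\[
 \partial_y\log\big(e^{\lambda y}|u(t+iy,x)|\big)=\lambda-\Re\frac{Du}u ,
\]
Part (i) and \eqref{eta} give $e^{\lambda\Im z}|u|=1+o(1)$ and $uu^*=1+o(1)$ on $\{|\Im z|\le s\}\times\K_n$, \emph{uniformly in $s$}. Apply Proposition \ref{pr:ext} to the pairs \eqref{shifted} with $z=\pm is$. It shows that $s+\rho/2$ is admissible, provided $n$ exceeds a bound independent of $s$.

For such $n$ every $s$ is admissible, and \eqref{double} gives $\Dv_n(0)\le2^{-j}\eta_n$ for all $j$. So $|u|=\phi$ and $Du=\lambda u$ on $\R\times\K_n$. By \eqref{half}, $u=e^{i\lambda t}u(0)$ on $\G_n$. Then $u(0)$ and $\phi$ are eigenfunctions of $H-\frac N\eps\one_{\K_n}\phi^{2\sigma}$ with eigenvalue $-\lambda$. This eigenvalue is simple because $\phi>0$, and therefore $u(0)=e^{i\theta}\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
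Let $F=\one_\K|u|^{p-2}u$, and let $B_R$ be the set of points within distance $R$ of $\K$. Since $u$ is bounded in $H^1$ and $\partial_tu$ in $H^{-1}$, we have $\|u(t)-u(s)\|_2\le C|t-s|^{1/2}$, and $u$ is uniformly continuous on $\R\times\G$. Along a subsequence $u(t_n+\cdot)$ converges locally uniformly, and weakly in $H^1$ at each time. By uniqueness the limit $U$ is a solution, and $\|U\|_2\le\|u\|_2$.

\medskip
\noindent\emph{Part (i): the free wave.}
Since $G$ has no poles on $i\R\setminus\{0\}$, the resolvent truncated to $B_R$ continues analytically across $(0,\infty)$. Let $f=\psi(H)g$, with $\psi\in C_c^\infty(0,\infty)$ and $g\in L^2$ compactly supported. By Stone's formula, $\|e^{-itH}f\|_{L^2(B_R)}$ decays faster than any power of $t$. Hence $\frac d{dt}\langle u,e^{-itH}f\rangle=i\langle F,e^{-itH}f\rangle$ is integrable. Such $f$ span a dense subspace, so $e^{itH}u(t)$ has a weak limit $u_+$ in $H^1$.

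The same decay shows that free waves tend weakly to zero. By Rellich's theorem, and approximation by data in the domain of $H$, every free wave with $H^1$ datum tends to zero in $H^1(B_R)$. We set $v(t)=u(t)-e^{-itH}u_+$.

\medskip
\noindent\emph{Part (ii): $U$ is nonradiating.}
Take any point of a half-line as the origin. For $\psi\in C_c^\infty(0,\infty)$ let $f_\psi(t,x)=\int\psi(\xi)e^{it\xi^2}\sin(x\xi)\,d\xi$. Then $f_\psi'(\cdot,0)$ is a Schwartz function, and
\[
 \frac d{dt}\int_0^\infty uf_\psi\,dx=i\,u(t,0)f_\psi'(t,0).
\]
So the functional $\psi\mapsto\int_0^\infty u(t,0)f_\psi'(t,0)\,dt$ is bounded in the $L^2$ norm. Evaluating it on $\psi e^{-it_n\xi^2}\rightharpoonup0$ gives $\int_\R U(t,0)f_\psi'(t,0)\,dt=0$. As $\psi$ is arbitrary, $U(\cdot,0)$ has no spectrum in $(-\infty,0)$.

\medskip
\noindent\emph{Part (iii): the kinetic energy of $v$ is localized.}
Fix a half-line and a smooth $\zeta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. The odd extension $\tilde v$ of $\zeta v$ solves $i\partial_t\tilde v+\tilde v''=J$ on $\R$, where $J(t)$ is odd, supported in $[-1,1]$ and bounded in $L^2$. Thus $|\hat J(t,\xi)|\le C|\xi|e^{|\Im\xi|}$ for $\xi\in\C$.

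If $f$ is odd and $\hat f\in C_c^\infty(\R\setminus\{0\})$, then $e^{itH}(\zeta e^{it\partial_x^2}f)$ has an integrable time derivative, so it converges in $L^2(\G)$. Since $e^{itH}v(t)\rightharpoonup0$, it follows that $e^{-it\partial_x^2}\tilde v(t)\rightharpoonup0$.

Let $\Pi^\pm$ be the Fourier projections onto $\pm\xi>0$. For $x\ge2$ and $\tau>0$, rotating the contour to $\arg\xi=\pi/4$ gives
\[
 \Big|\int_0^\infty\xi e^{ix\xi+i\tau\xi^2}\hat J(s,\xi)\,d\xi\Big|\le C\int_0^\infty y^2e^{-(x-1)y/\sqrt2-\tau y^2}dy .
\]
The integral of the right side over $\tau\in(0,\infty)$ is at most $C/x$. Duhamel's formula from $t=+\infty$ therefore gives $|\Pi^+\tilde v'(t,x)|\le C/x$. Symmetrically, Duhamel's formula from $t=0$ gives
\[
 \big|\Pi^-\big(\tilde v'(t)-e^{it\partial_x^2}\tilde v'(0)\big)(x)\big|\le C/x .
\]
The free wave $\Pi^-e^{it\partial_x^2}\tilde v'(0)$ moves to the left, and tends to $0$ in $L^2(\R^+)$. Hence
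\begin{equation}\label{tight}
 \limsup_{t\to+\infty}\int_{\G\setminus B_R}|v'(t)|^2dx\le C/R\qquad(R\ge2).
\end{equation}

\medskip
\noindent\emph{Part (iv): local compactness.}
The function $w=\one_{t>0}(u-e^{-itH}u(0))$ solves $(D+H)w=F_+:=\one_{t>0}F$. For dyadic $\Lambda\ge2$, let $w_\Lambda$ and $F_\Lambda$ be the images of $w$ and $F_+$ under $\chi(D/2\Lambda)-\chi(D/\Lambda)$. Multiplying by $e^{-\eta t}$, taking Fourier transforms and letting $\eta\downarrow0$, we get $w_\Lambda=T_{\Lambda/2}F_\Lambda$.

Let $\|\cdot\|_*$ be the supremum over $\tau$ of the norms of $L^2((\tau,\tau+1)\times B_R)$. From $\|F_+(\cdot+s)-F_+\|_*\le C|s|^{1/2}$ we obtain $\|F_\Lambda\|_*\le C\Lambda^{-1/2}$. Proposition \ref{pr:mult} and the equation then give
\[
 \|w_\Lambda\|_*\le C\Lambda^{-1/2-\delta},\qquad\|w_\Lambda''\|_*\le C\Lambda^{1/2-\delta}.
\]
By interpolation on each edge, $\|w_\Lambda'\|_*\le C\Lambda^{-\delta}$, which is summable. For fixed $\Lambda$, the function $\chi(D/\Lambda)w$ and its time derivative are bounded in the domain of $H$. So $w'(t_n+\cdot)$ is precompact in $L^2((0,1)\times B_R)$. Together with Part (i) and \eqref{tight}, this shows that
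\begin{equation}\label{strong}
 v'(t_n+\cdot)\to U'\qquad\text{in }L^2((0,1)\times\G).
\end{equation}

\medskip
\noindent\emph{Part (v): the energy.}
By Part (i), $\|u'(t)\|_2^2=\|v'(t)\|_2^2+\|u_+'\|_2^2+o(1)$. Thus, for each $t$,
\[
 \tfrac12\|v'(t_n+t)\|_2^2\to E(u)-\tfrac12\|u_+'\|_2^2+\tfrac1p\int_\K|U(t)|^pdx .
\]
Integrating over $(0,1)$ and using \eqref{strong} gives the formula for $E(U)$. Taking $t=0$ then gives $\|v'(t_n)\|_2\to\|U'(0)\|_2$, so the weak convergence of $v'(t_n)$ is strong.
\end{proof}

For open trees we also need the theorem of Banica and Ignat \cite[Theorem 1.1]{BI}: on a finite tree whose external edges are all half-lines,
\begin{equation}\label{disp}
 \|e^{-itH}\|_{L^1\to L^\infty}\le C|t|^{-1/2}.
\end{equation}
This extends to a tree with one pendant, by gluing two copies at the tip and considering even functions.

\begin{proof}[Proof of Theorem \ref{th:main}]
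By \eqref{small}, for small $\mu_0$ Proposition \ref{pr:rigid} applies to all nonzero nonradiating solutions with mass at most $\mu_0$ and energy at most $E_0$. Applied to the standing wave of a ground state, it gives (i).

Let $u$ be as in (ii). All the limits $U$ in Theorem \ref{th:general} have the same energy $E(u)-\frac12\|u_+'\|_2^2$. By Proposition \ref{pr:rigid} this number equals $I(\mu_+)$ for a unique $\mu_+\in[0,\|u\|_2^2]$, where $I(0)=0$, and each $U(0)$ is $\phi=\phi_{\mu_+}$ times a phase. If $\mu_+=0$, take $\theta=0$. Otherwise $m(t)=\int_\G\phi\,u(t)\,dx$ satisfies $|m(t)|\to\mu_+$, and we let $\theta$ be a $C^1$ argument of $m$ for large $t$.

In both cases every sequence $t_n\to+\infty$ has a subsequence along which $\|r'(t_n)\|_2\to0$. Since $r$ is bounded in $L^2$, \eqref{resol} follows by interpolation. The limit of $\dot\theta$ comes from
\[
 Dm=\lambda m+\int_\K\big(|u|^{p-2}-\phi^{p-2}\big)\phi\,u\,dx .
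\]

Finally, let $\G$ be an open tree. We must bound $A=\sup_{\R\times\K}|U|$ for a nonradiating solution $U$ in terms of its mass $\mu$ alone. Let $F=\one_\K|U|^{p-2}U$. By H\"older's inequality,
\[
 \Phi:=\sup_t\|F(t)\|_1\le C\mu^\sigma A .
\]
The function $W=\chi(D)U$ satisfies $\|W\|_2+\|DW\|_2\le C\sqrt\mu$ and $HW=\chi(D)F-DW$. Hence $\|W\|_\infty\le C(\sqrt\mu+\Phi)$.

Next, $G(k(\omega);x,y)$ is the Fourier transform in time of the kernel of $i\one_{t>0}e^{-itH}$, and $\chi(\omega)G(k(\omega);x,y)$ is bounded in $L^1(d\omega)$. By \eqref{disp}, the kernel of $T_1$ is $O(|t|^{-1/2})$ for $|t|\le1$. By Proposition \ref{pr:mult} it is $O(t^{-2})$ for $|t|\ge1$. So $|T_1F|\le C\Phi$, and \eqref{split} gives $A\le C\sqrt\mu+C\mu^\sigma A$. Thus $A\le C\sqrt\mu$ for small $\mu$, and this replaces \eqref{small} in the argument above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
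By \eqref{small} and Proposition \ref{pr:rigid}, all the limits $U$ vanish when $\mu_0$ is small. This gives \eqref{resol}.

On an open tree the argument is the usual one for small data. The bound \eqref{disp} implies the Strichartz estimates for the pair $(4,\infty)$. For mass at most $1$ we have $\int_\K|u|^{p-1}\le C\|u\|_\infty^3$, because $0\le p-4<2$. So $X=\|u\|_{L^4(0,T;L^\infty)}$ satisfies $X\le C\|u\|_2+CX^3$, and is bounded uniformly in $T$ if the mass is small. Then $e^{itH}u(t)$ converges in $L^2$ and all the limits $U$ vanish. Theorem \ref{th:general} gives the convergence in $H^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
The proof of \cite[Theorem 3.1]{T} shows that minimizing sequences for $I(\mu)$ are precompact in $H^1$. With the uniqueness of $\phi_\mu$, the argument of Cazenave and Lions \cite{CL} gives the first claim. In Theorem \ref{th:main} we have $\mu_+\le\|u\|_2^2$ and $I(\mu_+)\le E(u)$. As $I$ is continuous and strictly decreasing, $\mu_+\to\mu$ when $u(0)\to\phi_\mu$.
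\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:classes}]
In case (b) every cycle has four distinct edges, of lengths $\ell_1,\dots,\ell_4$ say. Since $\sum n^{-6/5}<\infty$, the Borel--Cantelli lemma shows that, for almost all lengths,
\[
 \max_{2\le j\le4}\operatorname{dist}(n\ell_j/\ell_1,\mathbb Z)\ge cn^{-2/5}\qquad(n\ge1).
\]
Hence, with a smaller $c>0$, for each $\xi\ge1$ the edges with $|\sin\xi\ell_e|<c\,\xi^{-2/5}$ form a forest.

An eigenfunction of $H$ vanishes on the half-lines. By the Kirchhoff conditions, its support contains a cycle or a path joining two vertices of degree one (cf. \cite{CT}). This is impossible in case (a). In case (b) the eigenfunction vanishes at all vertices, so the lengths along a cycle would be commensurable. Thus there are no eigenvalues.

Let $\xi\ge1$, $f=G(i\xi;\cdot,y)$ and $M=\sup_\K|f|$; negative $\xi$ follow by conjugation. The imaginary part of $\langle Q_{i\xi}f,\bar f\rangle=\overline{f(y)}$ gives $\xi\sum_i|f(\vv i)|^2\le M$. Call $\sup_e(|f|+|f'|/\xi)$ the \emph{size} of an edge $e$, and put $\eta=(M/\xi)^{1/2}+1/\xi$. The half-lines have size at most $2\eta$. In case (b), $|f|\le\eta$ at all vertices, so the bounded edges outside the forest have size at most $C\xi^{2/5}\eta$.

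In both cases the edges not yet estimated form a forest. If it is nonempty, it has a leaf whose degree in $\G$ is at least two. The vertex conditions at that leaf bound the size of the corresponding edge by $C$ times the sizes already estimated, plus $C/\xi$. Removing this edge and repeating, we get $M\le C\xi^{\vartheta/2}\eta$, with $\vartheta=0$ in case (a) and $\vartheta=4/5$ in case (b). Hence $M\le C\xi^{\vartheta-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:fail}]
The core contains a cycle, or a path joining two vertices of degree one. Fix $\ell>0$. In the first case, let the lengths along the cycle be multiples of $4\ell$. In the second, let the two terminal lengths be odd multiples of $\ell$, and the other lengths along the path even multiples. As $\ell$ varies, these choices are dense.

Let $w$ solve the NLS equation on $(0,\ell)$ with $w(t,0)=w'(t,\ell)=0$. Extend it oddly across $0$ and evenly across $\ell$ to a $4\ell$-periodic function. Lay this function along the cycle or the path, so that it vanishes at the vertices of degree greater than one, and extend it by zero. The result is a solution $u$ of \eqref{nls}.

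Take $w(0)=\tau(e_1+e_2)$, where $e_1,e_2$ are the first two normalized eigenfunctions on $(0,\ell)$, with eigenvalues $\omega_1<\omega_2$. Suppose that $\|u(t_n)-\phi_n\|_{H^1(\K)}\to0$ for some times $t_n$ and some solutions $\phi_n$ of \eqref{stat}. The $\phi_n$ are bounded in $H^1(\K)$ and bounded away from zero in $L^2(\K)$. So their multipliers are bounded, and a subsequence converges in $C^1$ on each bounded edge. The limit yields a stationary solution $\psi_\tau$ of the problem on $(0,\ell)$ with the same mass and energy as $w$.

If this happened for a sequence $\tau\to0$, the same compactness argument would make $\psi_\tau/\tau$ converge to an eigenfunction with eigenvalue $(\omega_1+\omega_2)/2$. There is no such eigenvalue, so every small $\tau>0$ gives the required solution.
\end{proof}

\end{document}
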